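\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\numberwithin{equation}{section}

\title{Sharp spreading laws for lock-exchange flows\\ and the Erdogan--Chatwin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two fluids of different densities, initially side by side in an infinite horizontal channel in two or three dimensions. For every Leray--Hopf solution of the Boussinesq equations, and every bounded weak solution of the incompressible porous media equation, we prove matching upper and lower bounds on the width of the mixing zone at all large times. The bounds are uniform in the diffusivity $\kappa\geq 0$ and confirm the three predicted laws $t^{1/2}$, $(t/\kappa)^{1/4}$ and $(\kappa t)^{1/2}$. For porous media we show that, once $\kappa t\gg1$, every solution follows the nonlinear diffusion equation of Erdogan and Chatwin. This gives the exact profile and constant in the $t^{1/4}$ regime. For the Boussinesq equations we justify the same approximation under an explicit bound on the slope of the profile. Both limits rest on an exchange flow-free flow decomposition that removes the singular part of the advection.
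\end{abstract}

\section{Introduction}

\subsection{The lock-exchange problem and the Erdogan--Chatwin approximation}

Let $\Omega=\mathbb R\times\Sigma$ be a channel of dimension $d$, with $\Sigma=(0,1)$ if $d=2$ and $\Sigma=(\mathbb R/\mathbb Z)\times(0,1)$ if $d=3$. The longitudinal, spanwise and vertical coordinates are $x$, $y$ and $z$. The density $\rho$ is carried by a velocity field $u$ and diffuses at a rate $\kappa\geq0$:
\begin{equation}\label{eq:rho}
\partial_t\rho+u\cdot\nabla\rho=\kappa\Delta\rho,\qquad \nabla\cdot u=0,\qquad \kappa\,\partial_z\rho|_{z=0,1}=0 .
\end{equation}
We couple \eqref{eq:rho} with one of two momentum laws. The first, with Grashof number $\gamma>0$, gives the \emph{Boussinesq equations},
\begin{equation*}\tag{BE}\label{sys:BE}
\gamma(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=-\rho e_z,\qquad u|_{z=0,1}=0 .
\end{equation*}
The second is Darcy's law, which gives the \emph{incompressible porous media equation},
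\begin{equation*}\tag{IPM}\label{sys:IPM}
u+\nabla p=-\rho e_z,\qquad u\cdot e_z|_{z=0,1}=0 .
\end{equation*}
For \eqref{sys:IPM} we set $\gamma=0$ in all formulas. Let $\chi=\mathbf 1_{\{x<0\}}$. In the \emph{lock-exchange problem} the heavy fluid starts on the left and the light fluid on the right. We assume only that
\begin{equation}\label{asmp:data}
0\leq\rho_0\leq1,\qquad \int_\Omega|x|\,|\rho_0-\chi|\,d\mathbf x<\infty,
\end{equation}
and, for \eqref{sys:BE}, that $u_0$ is solenoidal and square integrable.

Suppose that diffusion has had time to act across the channel. A formal expansion then predicts that $\rho$ is close to a solution $c(x,t)$ of the \emph{Erdogan--Chatwin equation}
\begin{equation*}\tag{EC}\label{sys:EC}
\partial_tc=\partial_x\Bigl(\kappa\,\partial_xc+\frac{\alpha}{\kappa}(\partial_xc)^3\Bigr),\qquad
\alpha=\begin{cases}1/362880&\text{for \eqref{sys:BE}},\\ 1/120&\text{for \eqref{sys:IPM}}.\end{cases}
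\end{equation*}
The cubic term is the Taylor dispersion produced by the shear flow that the density gradient itself drives. It matters only when that flow has a P\'eclet number of order one or larger. The advection is then not a perturbation of the diffusion, which is the main difficulty in justifying \eqref{sys:EC}.

\smallskip

Lock exchange is the basic experiment on gravity currents \cite{Benjamin,Simpson}. Without diffusion, long-wave theory predicts that the current eventually spreads like $t^{1/2}$, both in porous layers \cite{HW} and in viscous channels \cite{MH}. Erdogan and Chatwin \cite{EC} obtained the cubic correction to Taylor's theory \cite{Taylor} in 1967, for a circular tube; see also \cite{Smith,YJ}. Using asymptotics and simulations, Szulczewski and Juanes \cite{SJ} found that a miscible current in a porous layer passes through three long-time regimes: slumping, with width $t^{1/2}$; \emph{Taylor slumping}, with width $(t/\kappa)^{1/4}$ and an explicit self-similar profile; and late diffusion, with width $(\kappa t)^{1/2}$. Salmon, Soucasse and Doumenc \cite{SSD} found the same sequence in a viscous channel. These derivations assume that the flow stays laminar and varies slowly in $x$. To our knowledge, neither the spreading laws nor \eqref{sys:EC} had been proved from the equations of motion.

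\smallskip

Rigorous work has addressed neighboring questions. Taylor dispersion has been justified for passive scalars \cite{MDD,BCW}. Leblond \cite{Leblond} proved global well-posedness of the Stokes-transport system in an infinite strip for bounded densities. Relaxation to hydrostatic balance has been studied in bounded containers \cite{DWZZ} and near stratified equilibria \cite{Elgindi,DGL}, but no such equilibrium has the far-field values in \eqref{asmp:data}. The method of Kohn and Otto \cite{KO} bounds length scales from above. Menon and Otto \cite{MO} and Kalinin, Menon and Wu \cite{KMW} combined potential energy with mixing entropy to bound vertical mixing zones from above. Kiselev and Yao \cite{KY} and Kiselev, Park and Yao \cite{KPY} used lower bounds on the dissipation to create small scales from special classes of data. We use ideas from both lines of work. We also use the observation of Paparella and Young \cite{PY} that diffusion limits the work done by buoyancy.

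\smallskip

Our aim is to prove these predictions with no smallness, symmetry or regularity assumption on the flow. Theorem \ref{thm:spread} establishes the three spreading laws for both models. It covers every weak solution, which matters because uniqueness is not available for \eqref{sys:BE} in three dimensions and fails for \eqref{sys:IPM} when $\kappa=0$ \cite{CFG}. Theorem \ref{thm:ipm} justifies \eqref{sys:EC} for the porous lock-exchange problem throughout the range $t\gg1/\kappa$. Theorem \ref{thm:be} justifies it for the Boussinesq equations when $|\partial_xc|\leq250\kappa$. Two questions are not answered here: the limiting profile for $t\ll1/\kappa$, and the limiting profile for \eqref{sys:BE} at larger slopes. In those cases we obtain the order of the width but not its constant.

\smallskip

The theorems are stated in section \ref{sec:results}, followed by the scaling and the notation. Section \ref{sec:strategy} describes the strategy and introduces the decomposition. Section \ref{sec:balance} defines weak solutions and derives their balance laws. The spreading law is proved in section \ref{sec:spread}. The two approximation theorems are proved in sections \ref{sec:ipm} and \ref{sec:be}.

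\subsection{Main results}\label{sec:results}

Let $\bar\rho(x,t)$ be the average of $\rho$ over $\Sigma$. We measure the spreading by the mixing width, the exchanged volume and the moment,
\begin{equation}\label{def:lengths}
\lambda=\int_{\mathbb R}\bar\rho(1-\bar\rho)\,dx,\qquad
\ell=\int_\Omega|\rho-\chi|\,d\mathbf x,\qquad
\mathcal M=\int_\Omega|x|\,|\rho-\chi|\,d\mathbf x .
\end{equation}
The predicted width and the size of the data are
\begin{equation}\label{def:L}
L(t)=\Bigl(\kappa t+\frac{t}{1+\sqrt{\kappa t}}\Bigr)^{1/2},\qquad
\ell_0=1+\gamma+\gamma\norm[2]{u_0}^2+\mathcal M(0)^{1/2}.
\end{equation}
For $0<\kappa\leq1$ one has
\begin{equation}\label{eq:regimes}
L(t)\asymp\begin{cases}
t^{1/2},&t\leq\kappa^{-1},\\
(t/\kappa)^{1/4},&\kappa^{-1}\leq t\leq\kappa^{-3},\\
(\kappa t)^{1/2},&t\geq\kappa^{-3},
\end{cases}
\end{equation}
and $L(t)=t^{1/2}$ when $\kappa=0$. Weak solutions are defined in section \ref{sec:balance}.

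\begin{theorem}[Sharp spreading law]\label{thm:spread}
There is an absolute constant $K$ with the following property. Let $\kappa\geq0$, and let $(\rho,u)$ be any weak solution of \eqref{eq:rho}, coupled with \eqref{sys:BE} or \eqref{sys:IPM}, whose data satisfy \eqref{asmp:data}. Then the following hold for every $t\geq K\ell_0^3$, with absolute constants.
\begin{enumerate}[label=(\roman*)]
\item The three measures of spreading satisfy
\begin{equation}\label{est:spread}
\lambda(t)\asymp\ell(t)\asymp\mathcal M(t)^{1/2}\asymp L(t).
\end{equation}
\item If $\kappa=0$, the total variation of $\rho(t)$ in $\Omega$ is $\gtrsim t^{1/2}$. In particular, this bounds from below the perimeter of a density patch.
\item If $\kappa>0$ and $c_H=\frac12\operatorname{erfc}\bigl(x/(2\sqrt{\kappa t})\bigr)$, then
\begin{equation}\label{est:heat}
\norm[2]{\rho(t)-c_H(t)}^2\lesssim\ell_0+(\kappa^3t)^{-1/8}L(t).
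\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
See sections \ref{sec:balance} and \ref{sec:spread}.
\end{proof}

Thus the data and the Grashof number affect \eqref{est:spread} only through the waiting time. The natural unit for $L^2$ errors is $L(t)^{1/2}$, the distance from $\chi$ to a profile of width $L(t)$.

Equation \eqref{sys:EC} is the gradient flow in $\chi+L^2(\mathbb R)$ of the convex functional $\int(\frac\kappa2c_x^2+\frac{\alpha}{4\kappa}c_x^4)\,dx$. It therefore has a unique solution with $c(0)=\chi$ \cite{Brezis}.

\begin{theorem}[Erdogan--Chatwin approximation in porous media]\label{thm:ipm}
There are absolute constants $K,\theta>0$ with the following property. Let $\kappa>0$, let $\rho$ be a weak solution of \eqref{eq:rho} and \eqref{sys:IPM} satisfying \eqref{asmp:data}, and let $c$ solve \eqref{sys:EC} with $c(0)=\chi$. Then for every $t\geq K/\kappa$,
\begin{equation}\label{est:ipm}
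\norm[2]{\rho(t)-c(t)}\leq\norm[2]{\rho_0-\chi}+K(\kappa t)^{-\theta}L(t)^{1/2}.
\end{equation}
For the same times, $\norm[2]{c(t)-c_T(t)}\lesssim(\kappa^3t)^{1/8}L(t)^{1/2}$, where
\begin{equation}\label{def:cT}
c_T(x,t)=\frac2\pi\int_{x/x_*(t)}^\infty(1-s^2)_+^{1/2}\,ds,\qquad
x_*(t)=\Bigl(\frac{2t}{5\pi^2\kappa}\Bigr)^{1/4}.
\end{equation}
Consequently, if $\kappa t\to\infty$ and $\kappa^3t\to0$ while $\ell_0$ stays bounded, then
\begin{equation}\label{est:constant}
\frac{\norm[1]{\rho(t)-c_T(t)}}{x_*(t)}\to0,\qquad \frac{\ell(t)}{x_*(t)}\to\frac{4}{3\pi}.
\end{equation}
\end{theorem}

\begin{proof}
See section \ref{sec:ipm}.
\end{proof}

\begin{theorem}[Erdogan--Chatwin approximation for the Boussinesq equations]\label{thm:be}
Fix $\gamma,\tau_0>0$. Let $\Theta_0$ be a smooth function on $\mathbb R$ that equals $\chi$ outside a compact set and satisfies $|\Theta_0'|\leq250$. Let $c$ solve \eqref{sys:EC} with $c(x,0)=\Theta_0(\kappa x)$. There are $\kappa_0,K_0>0$, depending only on $\gamma$, $\tau_0$ and $\Theta_0$, such that for $0<\kappa<\kappa_0$ every weak solution of \eqref{eq:rho} and \eqref{sys:BE} satisfies
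\begin{equation}\label{est:be}
\sup_{0\leq t\leq\tau_0\kappa^{-3}}\norm[2]{\rho(t)-c(t)}^2\leq K_0\bigl(\norm[2]{\rho_0-c(0)}^2+\kappa\norm[2]{u_0}^2+\kappa\bigr).
\end{equation}
\end{theorem}

\begin{proof}
See section \ref{sec:be}.
\end{proof}

Here the profile has width $\kappa^{-1}$, so the two terms in \eqref{sys:EC} have the same order in $\kappa$. If $\rho_0=c(0)$ and $\norm[2]{u_0}$ is bounded, the relative $L^2$ error is $O(\kappa)$.

\subsection{Non-dimensionalization}

Let $H$ be the depth of the channel, $\nu$ the kinematic viscosity, and $D_m$ the molecular diffusivity. Let $g'$ be the acceleration of gravity times the relative density difference. We measure lengths in units of $H$, velocities in units of $V$, and time in units of $H/V$. For a viscous channel $V=g'H^2/\nu$, and for a porous layer $V=k_pg'/\nu$, where $k_p$ is the permeability divided by the porosity. This gives \eqref{eq:rho}, \eqref{sys:BE} and \eqref{sys:IPM} with
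\[
\kappa=\frac{D_m}{VH},\qquad \gamma=\frac{g'H^3}{\nu^2}.
\]
Thus $1/\kappa$ is the Rayleigh number. It is also the time needed to diffuse across the channel.

\subsection{Functional spaces and notation}

We write $\norm[q]{\cdot}$ for the $L^q(\Omega)$ norm and $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product. Integrals without a domain are taken over $\Omega$. The longitudinal and vertical components of $u$ are $u_1$ and $u_d$, its horizontal part is $u_h$, and $\nabla_h$ is the horizontal gradient. Coordinates used as subscripts denote derivatives. We set $\rho'=\rho-\bar\rho$.

The spaces $\mathcal H$ and $\mathcal V$ are the closures of the solenoidal fields of class $C_c^\infty(\Omega)$ in $L^2$ and in $H^1$, respectively. Every $u\in\mathcal H$ has zero flux:
\begin{equation}\label{eq:flux}
\bar u_1=0.
\end{equation}
We fix a smooth nonincreasing function $\chi_1(x)$ that equals $\chi$ for $|x|\geq1$. We also fix an even function $\zeta\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$ and is nonincreasing in $|x|$, and we put $\zeta_R=\zeta(x/R)$.

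The symbol $\lesssim$ denotes an inequality up to an absolute constant, except in section \ref{sec:be}. The symbol $\asymp$ means that both $\lesssim$ and $\gtrsim$ hold.

\section{Strategy and the exchange flow-free flow decomposition}\label{sec:strategy}

The spreading law comes from two facts. First, a current of width $L$ has released potential energy at most of order $L$, and diffusion restores at most an amount of order $L\sqrt{\kappa t}$. This limits the total dissipation. Second, the hydrostatic pressures at the two ends of the channel differ by a nonconstant function of $z$. The fluid therefore cannot come to rest, and it dissipates energy at an average rate at least of order $1/L$. The first fact gives the upper bound on the width, and the two together give the lower bound.

To identify the profile we split off the part of the flow driven by the longitudinal gradient. Set
\begin{equation}\label{def:Psi}
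\Psi(z)=\frac{z^2(1-z)^2}{24}\quad\text{for \eqref{sys:BE}},\qquad
\Psi(z)=\frac{z(1-z)}{2}\quad\text{for \eqref{sys:IPM}}.
\end{equation}
In both cases $\alpha=\int_0^1\Psi^2\,dz$. Let $B(z)$ be the primitive of $\Psi$ with zero mean. Given a smooth profile $c(x,t)$ with slope $g=-c_x$, the \emph{exchange flow} and its density are
\begin{equation*}\tag{EF}\label{sys:EF}
U=g\Psi'e_x-g_x\Psi e_z,\qquad \rho^a=c-\kappa^{-1}g^2B .
\end{equation*}
These are the leading terms of the formal expansions in \cite{EC,YJ,SJ}. The field $U$ is solenoidal, and $U$ and $\rho^a$ satisfy the boundary conditions exactly. The \emph{free flow} and its density are
\begin{equation}\label{def:free}
v=u-U,\qquad\sigma=\rho-\rho^a .
\end{equation}

\begin{proposition}[Equation of the free density]\label{prop:free}
For $\kappa>0$,
\begin{equation*}\tag{FF}\label{sys:FF}
\partial_t\sigma+u\cdot\nabla\sigma-\kappa\Delta\sigma+v\cdot\nabla\rho^a
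=-\Bigl[c_t-\bigl(\kappa c_x+\tfrac\alpha\kappa c_x^3\bigr)_x\Bigr]-\mathcal R,
\end{equation*}
where
\begin{equation}\label{def:R}
\mathcal R=\kappa^{-1}g^2g_x\,(\Psi^2-2\Psi'B-3\alpha)-\kappa^{-1}B\,(\partial_t-\kappa\partial_x^2)g^2
\end{equation}
satisfies $\int_0^1\mathcal R\,dz=0$.
\end{proposition}

\begin{proof}
From \eqref{sys:EF},
\[
U\cdot\nabla\rho^a=-g^2\Psi'+\kappa^{-1}g^2g_x(\Psi^2-2\Psi'B),\qquad
\kappa\partial_z^2\rho^a=-g^2\Psi' .
\]
The two terms $-g^2\Psi'$ cancel. Since $-(c_x^3)_x=3g^2g_x$, the quantity $\partial_t\rho^a+U\cdot\nabla\rho^a-\kappa\Delta\rho^a$ equals the bracket in \eqref{sys:FF} plus $\mathcal R$. Subtracting it from \eqref{eq:rho} gives \eqref{sys:FF}. The mean of $\mathcal R$ vanishes because $\int_0^1\Psi'B\,dz=-\alpha$ and $\int_0^1B\,dz=0$.
\end{proof}

The remaining danger is the term $v\cdot\nabla\rho^a$. Its horizontal part lets disturbances feed on the gradient $g$, and diffusion alone does not control it when $g\gg\kappa$. However, the exchange flow also creates the stable stratification $\partial_z\rho^a=-\kappa^{-1}g^2\Psi$. For Darcy's law $\Psi''=-1$. We will see that this concavity produces enough damping to absorb the horizontal part for \emph{every} value of $g/\kappa$. Extracting a sign from a stable stratification is an idea familiar from bounds on convection; see \cite{DOR}.

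\section{Weak solutions, interpolation inequalities, and the balance laws}\label{sec:balance}

The force $-\rho e_z$ is not square integrable. It differs by the gradient of $z\chi_1$ from
\[
F(\rho)=-(\rho-\chi_1)e_z+z\chi_1'e_x\in L^2(\Omega).
\]
A \emph{weak solution} is a pair $(\rho,u)$ with $0\leq\rho\leq1$, with $\rho-\chi$ weakly continuous in $L^2$, and, if $\kappa>0$, with $\nabla\rho\in L^2_{\rm loc}([0,\infty);L^2)$. We require
\begin{equation}\label{eq:weak}
(\rho(t)-\rho_0,\varphi)=\int_0^t(\rho u-\kappa\nabla\rho,\nabla\varphi)\,ds
\qquad\text{for all }\varphi\in H^1(\Omega),\ t\geq0 .
\end{equation}
For \eqref{sys:IPM}, the velocity $u$ is the orthogonal projection of $F(\rho)$ onto $\mathcal H$, and we put $\mathcal D(t)=\int_0^t\norm[2]{u}^2ds$. For \eqref{sys:BE}, we put $\mathcal D(t)=\int_0^t\norm[2]{\nabla u}^2ds$ and require $u$ to be a Leray--Hopf solution with force $F(\rho)$. This means that $u$ is weakly continuous in $\mathcal H$, belongs to $L^2_{\rm loc}([0,\infty);\mathcal V)$, solves the momentum equation against solenoidal test fields, and satisfies
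\begin{equation}\label{eq:energy}
\frac\gamma2\norm[2]{u(t)}^2+\mathcal D(t)\leq\frac\gamma2\norm[2]{u_0}^2+\int_0^t(F(\rho),u)\,ds
\qquad\text{for all }t\geq0 .
\end{equation}
For \eqref{sys:IPM}, \eqref{eq:energy} holds automatically, with equality.

The usual regularization and compactness argument produces global weak solutions for \eqref{sys:BE} with $\kappa\geq0$ and for \eqref{sys:IPM} with $\kappa>0$. For \eqref{sys:IPM} with $\kappa=0$ we make no existence claim. Our proofs use only the definition above.

If $\kappa>0$, then \eqref{eq:weak} shows that $\partial_t\rho$ is locally square integrable in time with values in the dual of $H^1$. Hence the chain rule and the $L^2$ energy identity for the density hold exactly.

In addition to \eqref{def:lengths}, we use the released potential energy and the mixing entropy,
\[
\mathcal P=-\int(z-\tfrac12)(\rho-\chi),\qquad
\mathcal S=\int h(\rho),\qquad h(s)=-s\log s-(1-s)\log(1-s).
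\]

\begin{proposition}[Interpolation inequalities]\label{prop:static}
Suppose that $0\leq\rho\leq1$ and $\mathcal M<\infty$.
\begin{enumerate}[label=(\roman*)]
\item One has
\begin{equation}\label{est:static}
\norm[2]{\rho'}^2+\int\rho(1-\rho)=\lambda,\qquad|\mathcal P|\leq\lambda\leq\ell\leq2\mathcal M^{1/2}.
\end{equation}
\item For every $k\geq0$,
\begin{equation}\label{est:entropy}
\int\rho(1-\rho)\leq\mathcal S\leq2k\lambda+3e^{-k/2}\mathcal M^{1/2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The identity follows by expanding the square on each section. By convexity, $|\rho'|\leq\rho(1-\bar\rho)+(1-\rho)\bar\rho$, so $\norm[1]{\rho'}\leq2\lambda$. Since $\mathcal P=-\int(z-\frac12)\rho'$, this gives $|\mathcal P|\leq\lambda$.

Next, $\rho-\chi$ has one sign on each section, and $\bar\rho(1-\bar\rho)\leq|\bar\rho-\chi|$. Hence $\lambda\leq\ell$. A function on a half-line with values in $[0,1]$ and integral $m$ has first moment at least $m^2/2$. Applying this to $|\bar\rho-\chi|$ on both half-lines gives $\ell\leq2\mathcal M^{1/2}$.

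(ii) The lower bound follows from $-\log s\geq1-s$. For the upper bound, let $m=\min(\rho,1-\rho)$. Then $h(\rho)=h(m)$, $m\leq2\rho(1-\rho)$ and $m\leq|\rho-\chi|$. The Legendre transform of $h$ gives
\[
h(m)\leq\xi m+\log(1+e^{-\xi})\leq\xi m+e^{-\xi}\qquad\text{for all }\xi\in\mathbb R .
\]
Taking $\xi=k+|x|/R$ and integrating, we obtain $\mathcal S\leq2k\lambda+\mathcal M/R+2Re^{-k}$. It remains to optimize in $R$.
\end{proof}

\begin{proposition}[Balance laws]\label{prop:balance}
Every weak solution with data \eqref{asmp:data} satisfies the following for all $t\geq0$.
\begin{enumerate}[label=(\roman*)]
\item The moment is finite, and
\begin{equation}\label{eq:moment}
\mathcal M(t)=\mathcal M(0)+\kappa t+\int_0^t(u_1,\rho')\,ds.
\end{equation}
\item If $\kappa>0$, then
\begin{equation}\label{eq:entropy}
\mathcal S(t)=\mathcal S(0)+\kappa\int_0^t\!\!\int\frac{|\nabla\rho|^2}{\rho(1-\rho)}
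\geq4\kappa\int_0^t\norm[2]{\nabla\rho}^2\,ds.
\end{equation}
\item The energy satisfies
\begin{equation}\label{est:energy}
\frac\gamma2\norm[2]{u(t)}^2+\mathcal D(t)\leq2\ell_0+\mathcal P(t)+\sqrt{\kappa t}\,\mathcal S(t).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Each time we remove a cutoff $\zeta_R$ below, the terms containing $\zeta_R'$ vanish in the limit. This is because $\norm[2]{\zeta_R'}\to0$, while $u$ and $\kappa\nabla\rho$ are square integrable.

(i) Let $\omega_n=\max(-n,\min(x,n))$, and take $\varphi=\omega_n\zeta_R$ in \eqref{eq:weak}. Since $\omega_n(\rho-\chi)\geq0$, we may let $R\to\infty$ by monotone convergence. Using \eqref{eq:flux}, we obtain
\[
\Bigl[\int\omega_n(\rho-\chi)\Bigr]_0^t
=\int_0^t\!\!\int_{|x|<n}u_1\rho'+\kappa\int_0^t\bigl(\bar\rho(-n,s)-\bar\rho(n,s)\bigr)\,ds .
\]
Now let $n\to\infty$. If $\kappa>0$, then $\bar\rho-\chi_1\in H^1(\mathbb R)$ for almost every time, so the last integrand tends to $1$.

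(ii) Define $h_n\in C^2[0,1]$ by $-h_n''=\min\{n,1/(s(1-s))\}$ and $h_n(0)=h_n(1)=0$. Then $h_n$ increases to $h$. Test \eqref{eq:rho} with $h_n'(\rho)\zeta_R$, let $R\to\infty$, and then let $n\to\infty$ by monotone convergence. The entropy is finite by (i) and \eqref{est:entropy}.

(iii) If $\kappa>0$, then $\mathcal S$ is nondecreasing by (ii). The Cauchy--Schwarz inequality, \eqref{est:entropy} and \eqref{eq:entropy} therefore give
\begin{equation}\label{est:BV}
\kappa\int_0^t\norm[1]{\nabla\rho}\,ds
\leq\Bigl(\kappa\int_0^t\!\!\int\rho(1-\rho)\Bigr)^{1/2}\mathcal S(t)^{1/2}
\leq\sqrt{\kappa t}\,\mathcal S(t).
\end{equation}
Take $\varphi=-(z-\frac12)\zeta_R$ in \eqref{eq:weak}. By \eqref{eq:flux}, as $R\to\infty$,
\[
(\rho u,\nabla\varphi)=((\rho-\chi_1)u,\nabla\varphi)-(\chi_1'u_1,\varphi)\to(F(\rho),u).
\]
Hence
\[
\mathcal P(t)-\mathcal P(0)=\int_0^t(F(\rho),u)\,ds+\kappa\int_0^t\!\!\int\partial_z\rho .
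\]
Insert this into \eqref{eq:energy}, and use \eqref{est:BV} and $|\mathcal P(0)|\leq2\mathcal M(0)^{1/2}$.
\end{proof}

\section{Estimates of the mixing zone and proof of theorem \ref{thm:spread}}\label{sec:spread}

Fix $t>0$, and set
\[
q=1+\sqrt{\kappa t},\qquad L_b=(t/q)^{1/2},\qquad
N=\ell_0+\sup_{0\leq s\leq t}\mathcal M(s)^{1/2}.
\]
Then $L=L(t)$ satisfies $L^2=\kappa t+L_b^2$, and $N<\infty$ by \eqref{eq:moment}.

\paragraph{The upper bound.} By \eqref{est:energy}, \eqref{est:static}, and \eqref{est:entropy} with $k=0$,
\[
\int_0^t\norm[2]{u}^2\,ds\lesssim\mathcal D(t)\lesssim qN .
\]
We estimate $\rho'$ in two ways. By \eqref{est:static}, $\norm[2]{\rho'}^2\lesssim N$ at each time. If $\kappa>0$, Poincar\'e's inequality on $\Sigma$ and \eqref{eq:entropy} give $\int_0^t\norm[2]{\rho'}^2ds\lesssim N/\kappa$. Therefore
\[
\int_0^t\norm[2]{\rho'}^2\,ds\lesssim N\min(t,1/\kappa)\lesssim Nt/q^2 .
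\]
Multiplying the two bounds, we obtain
\begin{equation}\label{est:flux}
\int_0^t\norm[2]{u}\norm[2]{\rho'}\,ds\lesssim NL_b .
\end{equation}
Now \eqref{eq:moment}, applied at every time $s\leq t$, gives $N^2\lesssim\ell_0^2+\kappa t+NL_b$. Hence, for all $t>0$,
\begin{equation}\label{est:upper}
N\lesssim\ell_0+L .
\end{equation}

For $t\geq1$ one has $L\geq t^{1/3}/2$, as one sees by treating the cases $\sqrt{\kappa t}\geq t^{1/3}$ and $\sqrt{\kappa t}<t^{1/3}$ separately. From now on $t\geq K\ell_0^3$, with $K\geq8$ to be fixed. Then $t\geq\gamma$, $L\geq\ell_0\geq\gamma$, and $N\lesssim L$.

\paragraph{The dissipation forced by the far field.} Fix $\Psi_0\in C_c^\infty(0,1)$ with integral $1$. Since $\int\chi\,\zeta_R'\Psi_0=1$,
\[
\int\rho(s)\,\zeta_R'\Psi_0\geq1-C\ell(s)/R .
\]
By \eqref{est:static} and \eqref{est:upper}, we can take $R$ to be a large absolute multiple of $L$ such that
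\begin{equation}\label{est:drop}
\int\rho(s)\,\zeta_R'\Psi_0\geq\frac12\qquad\text{for all }s\leq t .
\end{equation}
We use this inequality twice. If $\kappa>0$, an integration by parts in $x$ gives $\norm[2]{\partial_x\rho(s)}^2\gtrsim1/L$ for almost every $s\leq t$. By \eqref{eq:entropy},
\begin{equation}\label{est:low1}
\mathcal S(t)\gtrsim\kappa t/L,
\end{equation}
which is trivially true for $\kappa=0$ as well.

Next, the field $\Phi=\zeta_R\Psi_0'e_x-\zeta_R'\Psi_0e_z$ is solenoidal and compactly supported. It satisfies $\norm[H^1]{\Phi}\lesssim L^{1/2}$ and $\norm[\infty]{\nabla\Phi}\lesssim1$. The left-hand side of \eqref{est:drop} equals $(F(\rho),\Phi)$. Testing \eqref{sys:BE} with $\Phi$ gives
\[
\frac t2\leq\int_0^t(\nabla u,\nabla\Phi)\,ds+\gamma(u(t)-u_0,\Phi)-\gamma\int_0^t(u\otimes u,\nabla\Phi)\,ds .
\]
For \eqref{sys:IPM}, the right-hand side is replaced by $\int_0^t(u,\Phi)\,ds$. Put $\mathcal E=\ell_0+\frac\gamma2\norm[2]{u(t)}^2+\mathcal D(t)$. In both cases,
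\[
t\lesssim(tL\mathcal E)^{1/2}+(\gamma L\mathcal E)^{1/2}+\gamma\mathcal E .
\]
Since $\gamma\leq\min(t,L)$, this implies $\mathcal E\gtrsim t/L$. By \eqref{est:energy},
\begin{equation}\label{est:low2}
t/L\lesssim3\ell_0+\mathcal P(t)+\sqrt{\kappa t}\,\mathcal S(t).
\end{equation}

\paragraph{The lower bound.} Divide \eqref{est:low2} by $q$, use $\mathcal P\leq\lambda$, and add \eqref{est:low1}. Together with \eqref{est:entropy} and $N\lesssim L$, this gives
\[
L\lesssim\ell_0+\lambda(t)+\mathcal S(t)\lesssim\ell_0+(1+k)\lambda(t)+e^{-k/2}L
\]
for every $k\geq0$. Fix $k$ so large that the last term is absorbed. Then fix $K$ so large that $\ell_0\leq2K^{-1/3}L$ is absorbed too. We obtain $\lambda(t)\gtrsim L$. With \eqref{est:static} and \eqref{est:upper}, this proves (i).

If $\kappa=0$, then \eqref{est:low2} gives $\mathcal P(t)\gtrsim t^{1/2}$ for large $K$. Since $\frac12-z$ is the derivative of $\frac12z(1-z)$, an integration by parts in $z$ bounds $\mathcal P(t)$ by $\frac18$ times the total variation of $\rho(t)$. This proves (ii).

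\paragraph{The diffusive regime.} Let $\kappa>0$ and $t_1>0$, and put $\tilde c(s)=c_H(s+t_1)$. By \eqref{eq:flux},
\[
\frac12\frac{d}{ds}\norm[2]{\rho-\tilde c}^2+\kappa\norm[2]{\nabla(\rho-\tilde c)}^2=-\int\tilde c_x\,u_1\rho' .
\]
Here $|\tilde c_x|\leq(\kappa t_1)^{-1/2}$, and
\[
\norm[2]{\tilde c(t)-c_H(t)}^2\leq\norm[2]{\tilde c(0)-\chi}^2\lesssim(\kappa t_1)^{1/2}.
\]
Using \eqref{est:flux} and $\norm[2]{\rho_0-\chi}^2\leq2\ell_0$, we find
\[
\norm[2]{\rho(t)-c_H(t)}^2\lesssim\ell_0+(\kappa t_1)^{1/2}+(\kappa t_1)^{-1/2}LL_b .
\]
Choose $\kappa t_1=LL_b$ and use $L_b/L\leq(\kappa^3t)^{-1/4}$. This proves (iii) and completes the proof of theorem \ref{thm:spread}.

\section{Estimates of the free flow and proof of theorem \ref{thm:ipm}}\label{sec:ipm}

\subsection{The rescaled system and the comparison profile}

For almost every time, let $\psi\in H^2\cap H^1_0(\Omega;\mathbb R^{d-1})$ solve $\Delta\psi=\nabla_h\rho$. We claim that
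\begin{equation}\label{eq:stream}
u=(\partial_z\psi,-\nabla_h\cdot\psi).
\end{equation}
Call the right-hand side $\tilde u$; it belongs to $\mathcal H$. If $d=3$, the horizontal curl of $\psi$ is harmonic and lies in $H^1_0$, so it vanishes. Thus $\nabla_h\nabla_h\cdot\psi=\Delta_h\psi$ in both dimensions, and $\tilde u-F(\rho)$ is curl-free. Since it is square integrable, it has no spanwise circulation. It is therefore a gradient, which proves \eqref{eq:stream}.

Fix the time $T\geq K/\kappa$ at which \eqref{est:ipm} is to be proved, with $K\geq1$, and let $L=L(T)$. Introduce
\[
(X,Y)=(x,y)/L,\qquad\tau=t/T,\qquad
\delta=(\kappa T)^{-1/2},\qquad a=\frac{\kappa T}{L^2},\qquad\beta=\frac{\delta T}{L^2},\qquad\varepsilon=\frac1L .
\]
By \eqref{def:L},
\begin{equation}\label{eq:parameters}
\delta\leq1,\qquad a\leq1,\qquad\beta\leq2,\qquad\varepsilon^2=a\delta^2\leq\delta^2,\qquad\frac{1}{\kappa L^2}=\delta\beta .
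\end{equation}
Let $\nabla_H$ be the gradient in $(X,Y)$, and set $\nabla_\varepsilon=(\varepsilon\nabla_H,\partial_z)$ and $\Delta_\varepsilon=\nabla_\varepsilon\cdot\nabla_\varepsilon$. In this section, integrals and the unlabeled norm $\norm{\cdot}$ refer to the measure $L^{-1}d\mathbf x$. Thus $\norm{f}=L^{-1/2}\norm[2]{f}$, which is the $L^2(\mathbb R)$ norm when $f=f(X)$.

In the new variables \eqref{sys:EC} reads
\begin{equation}\label{eq:ECscaled}
c_\tau=(ac_X+\alpha\beta^2c_X^3)_X .
\end{equation}
Its initial datum is discontinuous and $a$ may be small, so we regularize. For $0<\eta\leq1$, let $\Theta$ solve
\begin{equation}\label{eq:Theta}
\Theta_\tau=\bigl((a+\eta^2)\Theta_X+\alpha\beta^2\Theta_X^3\bigr)_X,\qquad\Theta(X,0)=\chi_1(X/\eta).
\end{equation}
The slope $G=-\Theta_X$ solves $G_\tau=f(G)_{XX}$, where $f(G)=(a+\eta^2)G+\alpha\beta^2G^3$. This equation is nondegenerate and obeys the maximum principle. By the classical theory \cite{LSU}, $G$ is global and smooth, with all derivatives in $L^2(\mathbb R)$.

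Below, $\Lambda$ denotes any quantity bounded by $C\eta^{-m}$, where $C$ and $m$ are absolute constants.

\begin{proposition}[Comparison profile]\label{prop:profile}
One has
\begin{equation}\label{est:G}
\sup_{0\leq\tau\leq1}\bigl(\norm[\infty]{G}+\norm[\infty]{G_X}+\norm{G}+\norm{G_X}\bigr)
+\int_0^1\bigl(\norm{G_\tau}^2+\norm{G_{XX}}^2\bigr)\,d\tau\leq\Lambda,
\end{equation}
as well as
\begin{equation}\label{est:Theta}
\int_0^1\norm{G_X}\,d\tau\lesssim(a+\eta^2)^{-1/2}\eta^{-1/2},\qquad
\sup_{0\leq\tau\leq1}\norm{\Theta-c}\lesssim\eta^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The maximum principle gives $0\leq G\lesssim\eta^{-1}$, so $\eta^2\leq f'(G)\leq\Lambda$. The $L^2$ estimate for $G$ reads
\[
\norm{G(\tau)}^2+2(a+\eta^2)\int_0^\tau\norm{G_X}^2\leq\norm{G(0)}^2\lesssim\eta^{-1}.
\]
This gives the first bound in \eqref{est:Theta}.

The function $J=f(G)_X$ satisfies $J_X=G_\tau$ and $J_\tau=(f'(G)J_X)_X$. Hence its $L^2$ and $L^\infty$ norms do not increase, and $2\eta^2\int_0^1\norm{G_\tau}^2\leq\norm{J(0)}^2$. Now \eqref{est:G} follows from
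\[
G_X=\frac{J}{f'(G)},\qquad G_{XX}=\frac{G_\tau-f''(G)G_X^2}{f'(G)} .
\]

Finally, $\Theta$ solves \eqref{eq:ECscaled} with the source $-\eta^2G_X$. The flux in \eqref{eq:ECscaled} is an increasing function of the gradient, so
\[
\norm{\Theta(\tau)-c(\tau)}\leq\norm{\Theta(0)-\chi}+\eta^2\int_0^1\norm{G_X}\,d\tau\lesssim\eta^{1/2}.\qedhere
\]
\end{proof}

\subsection{The energy estimate}

We apply the decomposition \eqref{sys:EF}, \eqref{def:free} to the profile $\Theta$. By \eqref{eq:parameters},
\begin{equation}\label{eq:rhoa}
\rho^a=\Theta-\delta\beta G^2B,\qquad
\rho^a_z=-\delta\beta G^2\Psi,\qquad
\rho^a_X=-G(1+2\delta\beta G_XB).
\end{equation}
The free flow has the rescaled stream function $\phi=L\psi-G\Psi e_x$, which vanishes at $z=0,1$. Since $\Delta_\varepsilon(L\psi)=\nabla_H\rho$ and $\Psi''=-1$,
\begin{equation}\label{eq:phi}
\nabla_H\sigma=\Delta_\varepsilon\phi+\delta Ee_x,\qquad E=2\beta GG_XB+a\delta G_{XX}\Psi .
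\end{equation}
Multiplied by $T$, equation \eqref{sys:FF} becomes
\begin{equation}\label{eq:sigma}
\sigma_\tau+Tu\cdot\nabla\sigma-\delta^{-2}\Delta_\varepsilon\sigma
+\frac\beta\delta\bigl(\phi_z\cdot\nabla_H\rho^a-(\nabla_H\cdot\phi)\rho^a_z\bigr)=\eta^2G_X-T\mathcal R,
\end{equation}
where
\[
T\mathcal R=\beta^2G^2G_X(\Psi^2-2\Psi'B-3\alpha)-\delta\beta B(\partial_\tau-a\partial_X^2)G^2 .
\]
By \eqref{est:G},
\begin{equation}\label{est:errors}
\int_0^1\bigl(\norm{E}^2+\norm{T\mathcal R}^2\bigr)\,d\tau\leq\Lambda,\qquad
\sup_{0\leq\tau\leq1}\norm{\rho^a-\Theta}\leq\Lambda\delta .
\end{equation}

We test \eqref{eq:sigma} with $\sigma$. The transport term vanishes, because $u\in\mathcal H$ and $\sigma^2\in H^1$. Since $\phi=0$ on the walls,
\[
-\int\sigma\bigl(\phi_z\cdot\nabla_H\rho^a-(\nabla_H\cdot\phi)\rho^a_z\bigr)
=\int\phi\cdot\bigl(\sigma_z\nabla_H\rho^a-\rho^a_z\nabla_H\sigma\bigr).
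\]
Set
\[
A=\delta^{-1}\norm{\nabla_\varepsilon\sigma},\qquad W=\beta\norm{G\phi}.
\]
Using \eqref{eq:rhoa} and \eqref{eq:phi}, we arrive at
\begin{equation}\label{eq:main}
\begin{aligned}
\frac12\frac{d}{d\tau}\norm{\sigma}^2+A^2
={}&-\frac\beta\delta\int G(1+2\delta\beta G_XB)\,\phi_1\sigma_z
+\beta^2\int G^2\Psi\,\phi\cdot\Delta_\varepsilon\phi\\
&+\delta\beta^2\int G^2\Psi E\phi_1
+\int(\eta^2G_X-T\mathcal R)\,\sigma=:\sum_{j=1}^4I_j .
\end{aligned}
\end{equation}

\paragraph{Estimate of $I_1$.} By the Cauchy--Schwarz inequality and \eqref{est:G},
\begin{equation}\label{est:I1}
I_1\leq(1+\Lambda\delta)AW .
\end{equation}

\paragraph{Estimate of $I_2$.} This term supplies the damping. On each vertical segment,
\[
\int_0^1\Psi\,\phi\cdot\phi_{zz}\,dz
=-\int_0^1\Psi|\phi_z|^2\,dz+\frac12\int_0^1\Psi''|\phi|^2\,dz
\leq-\frac12\int_0^1|\phi|^2\,dz .
\]
For the horizontal derivatives,
\[
\int G^2\Psi\,\phi\cdot\Delta_H\phi=-\int\Psi|\nabla_H(G\phi)|^2+\int\Psi G_X^2|\phi|^2\leq\Lambda\norm{\phi}^2 .
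\]
Poincar\'e's inequality in $z$ gives $\norm{\phi}\leq\norm{\Delta_\varepsilon\phi}$. Hence \eqref{eq:phi} and $\varepsilon\leq\delta\leq1$ imply $\varepsilon\norm{\phi}\leq\delta(A+\norm{E})$. We conclude that
\begin{equation}\label{est:I2}
I_2\leq-\frac12W^2+\Lambda\delta^2\bigl(A^2+\norm{E}^2\bigr).
\end{equation}

\paragraph{Estimate of $I_3$ and $I_4$.} The residual $\mathcal R$ has zero vertical mean, so Poincar\'e's inequality in $z$ applies to its pairing with $\sigma$. This gives
\begin{equation}\label{est:I34}
I_3\leq\Lambda\delta\norm{E}W,\qquad
I_4\leq\eta^2\norm{G_X}\norm{\sigma}+\delta\norm{T\mathcal R}A .
\end{equation}

\paragraph{Summary of estimates.} The leading terms form a positive definite quadratic form:
\begin{equation}\label{est:coercive}
A^2-AW+\frac12W^2\geq\frac16(A^2+W^2).
\end{equation}
No condition on the size of $G$ or on the ratio $\beta^2/a$ is needed here.

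Fix $m$ such that all the finitely many quantities $\Lambda$ in this section are at most $C\eta^{-m}$, and choose $\eta=\delta^{1/(m+1)}$. Then $\Lambda\delta\lesssim\eta$. If $K$ is large, the terms $\Lambda\delta AW$ and $\Lambda\delta^2A^2$ are absorbed by \eqref{est:coercive}. Young's inequality in \eqref{est:I34} then yields
\[
\frac12\frac{d}{d\tau}\norm{\sigma}^2\leq\eta^2\norm{G_X}\norm{\sigma}
+\Lambda\delta^2\bigl(\norm{E}^2+\norm{T\mathcal R}^2\bigr).
\]
Integrating in time, and using \eqref{est:Theta} and \eqref{est:errors}, we obtain
\[
\norm{\sigma(1)}\leq\norm{\sigma(0)}+\Lambda\delta+\eta^2\int_0^1\norm{G_X}\,d\tau
\leq\norm{\sigma(0)}+C\eta^{1/2}.
\]
The same two estimates give $\norm{\rho^a-c}\lesssim\eta^{1/2}$ at $\tau=0$ and at $\tau=1$. In the original variables, therefore,
\[
\norm[2]{\rho(T)-c(T)}\leq\norm[2]{\rho_0-\chi}+C\eta^{1/2}L^{1/2}.
\]
This is \eqref{est:ipm}, with $\theta=1/(4m+4)$.

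\subsection{The self-similar profile}

The slope of the profile \eqref{def:cT} is $g=\frac{2}{\pi x_*^2}(x_*^2-x^2)_+^{1/2}$. Hence
\[
\partial_tc_T=\frac{\dot x_*}{x_*}\,xg,\qquad
-\frac\alpha\kappa(g^3)_x=\frac{12\alpha}{\pi^2\kappa x_*^4}\,xg .
\]
The two expressions agree when $x_*^4=48\alpha t/(\pi^2\kappa)$, which is \eqref{def:cT} for $\alpha=1/120$. So $c_T$ solves \eqref{eq:ECscaled} without the term $ac_{XX}$, and $c_T-\chi\to0$ in $L^2$ as $t\to0$.

Now take $\eta=a^{1/2}$ in \eqref{eq:Theta}. Then $\Theta$ solves the same equation as $c_T$, with the source $-2aG_X$. By monotonicity of the flux and \eqref{est:Theta},
\[
\norm{c-c_T}\leq\norm{c-\Theta}+\norm{\Theta-c_T}\lesssim a^{1/4}\qquad\text{at }\tau=1 .
\]
Since $a\leq2(\kappa^3T)^{1/2}$, this is the bound on $c-c_T$ stated in the theorem.

Finally, let $\kappa t\to\infty$ and $\kappa^3t\to0$, with $\ell_0$ bounded. Then $L\asymp x_*\to\infty$, and we have shown that $\norm[2]{\rho-c_T}=o(x_*^{1/2})$. Moreover, $\mathcal M\lesssim x_*^2$ by \eqref{est:upper}. Since $c_T=\chi$ for $|x|\geq x_*$, for every $n\geq1$,
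\[
\norm[1]{\rho-c_T}\leq(2nx_*)^{1/2}\norm[2]{\rho-c_T}+\frac{\mathcal M}{nx_*}.
\]
Passing to the limit and then letting $n\to\infty$ gives the first statement in \eqref{est:constant}. The second follows from $\norm[1]{c_T-\chi}=2\int_0^{x_*}xg\,dx=4x_*/(3\pi)$. Theorem \ref{thm:ipm} is proved.

\section{The Boussinesq system and proof of theorem \ref{thm:be}}\label{sec:be}

For \eqref{sys:BE} we have no analogue of \eqref{est:I2}. We use the classical energy method of hydrodynamic stability \cite{Serrin} instead, together with two explicit inequalities.

\begin{proposition}[Coupling inequalities]\label{prop:coupling}
Let $v\in\mathcal V$, $\varphi\in H^1(\Omega)$ and $b=b(x)\in L^\infty(\mathbb R)$. Then
\begin{equation}\label{est:coupling}
|(\varphi,v_d)|\leq\frac1{22}\norm[2]{\nabla_h\varphi}\norm[2]{\nabla v},\qquad
|(b\varphi,v_1)|\leq\frac{\norm[\infty]{b}}{22}\norm[2]{\nabla\varphi}\norm[2]{\nabla v}.
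\end{equation}
\end{proposition}

\begin{proof}
The first eigenvalue of $\partial_z^4$ on $H^2_0(0,1)$ is $s^4$, where $s>3\pi/2$ is the first positive root of $\cos s\cosh s=1$. Since $(3\pi/2)^2>22$,
\begin{equation}\label{est:clamped}
22\,\norm[L^2(0,1)]{w}\leq\norm[L^2(0,1)]{w''}\qquad\text{for all }w\in H^2_0(0,1).
\end{equation}

Take the horizontal Fourier transform. For $k\neq0$ we have $\partial_z\hat v_d=-ik\cdot\hat v_h$. Hence $\hat v_d/|k|$ belongs to $H^2_0(0,1)$, and its second derivative is bounded by $|\partial_z\hat v_h|$. Plancherel's theorem and \eqref{est:clamped} give the first inequality.

For the second, fix $x$, and split $\varphi$ and $v_1$ into their spanwise means and remainders. By \eqref{eq:flux}, the mean of $v_1$ equals $w'$ for some $w\in H^2_0(0,1)$. An integration by parts in $z$ and \eqref{est:clamped} bound the pairing of the two means with the constant $1/22$. If $d=3$, Poincar\'e's inequality in $y$ bounds the pairing of the two remainders with the constant $1/(4\pi^2)<1/22$. The splitting is orthogonal, so the Cauchy--Schwarz inequality and integration in $x$ finish the proof.
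\end{proof}

In the rest of this section, constants may depend on $\gamma$, $\tau_0$ and $\Theta_0$. We have $c(x,t)=\Theta(\kappa x,\kappa^3t)$, where
\[
\Theta_\tau=(\Theta_X+\alpha\Theta_X^3)_X,\qquad\Theta(0)=\Theta_0 .
\]
As in section \ref{sec:ipm}, the slope $G=-\Theta_X$ is smooth, and all its derivatives are bounded in $L^2\cap L^\infty$ on $[0,\tau_0]$. The maximum principle gives $|G|\leq250$.

In \eqref{sys:EF} we now have $g=\kappa G$ and $\rho^a=c+r$, with $r=-\kappa G^2B$. Each $x$-derivative gains a factor $\kappa$, each time derivative gains $\kappa^3$, and taking an $L^2$ norm costs $\kappa^{-1/2}$. Hence
\begin{equation}\label{est:sizes}
\norm[2]{r}+\norm[2]{U}\lesssim\kappa^{1/2},\qquad
\norm[\infty]{\nabla U}\lesssim\kappa,\qquad
\norm[\infty]{r_x}\lesssim\kappa^2,\qquad
\norm[2]{\mathcal R}\lesssim\kappa^{5/2}.
\end{equation}

\paragraph{The momentum residual.} Modulo gradients, $F(\rho^a)$ equals $\bigl(-zg+\int_0^zr_x\,dz'\bigr)e_x$. Since $\Psi'''=z-\frac12$, the leading part of $-\Delta U$ is $-g(z-\frac12)e_x$. The terms $zg$ cancel in $-\Delta U-F(\rho^a)$, and $\frac12ge_x$ is a gradient. Every other term carries a factor $\kappa^2$. Thus, modulo gradients,
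\[
\gamma(\partial_tU+U\cdot\nabla U)-\Delta U-F(\rho^a)=\mathcal Q,\qquad\norm[2]{\mathcal Q}\lesssim\kappa^{3/2}.
\]

\paragraph{Estimate of the free flow.} The field $U$ is smooth and belongs to $\mathcal V$, so it is an admissible test field for $u$. Combine the equation for $u$ tested with $U$, the equation for $U$ tested with $v$, and \eqref{eq:energy}. Since $F(\rho)-F(\rho^a)=-\sigma e_z$, this gives
\[
\frac\gamma2\Bigl[\norm[2]{v}^2\Bigr]_0^t+\int_0^t\norm[2]{\nabla v}^2\,ds
\leq-\int_0^t\bigl((\sigma,v_d)+\gamma(v\cdot\nabla U,v)+(\mathcal Q,v)\bigr)\,ds .
\]
Write $A=\norm[2]{\nabla\sigma}$ and $W=\norm[2]{\nabla v}$. By \eqref{est:coupling}, \eqref{est:sizes} and Poincar\'e's inequality,
\begin{equation}\label{est:v}
\frac\gamma2\Bigl[\norm[2]{v}^2\Bigr]_0^t+\int_0^tW^2\,ds
\leq\int_0^t\Bigl(\frac{AW}{22}+C\kappa W^2+C\kappa^{3/2}W\Bigr)\,ds .
\end{equation}

\paragraph{Estimate of the free density.} The bracket in \eqref{sys:FF} vanishes, so
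\[
\frac12\frac{d}{dt}\norm[2]{\sigma}^2+\kappa A^2
=\kappa(G\sigma,v_1)+\kappa(G^2\Psi\sigma,v_d)-(r_x\sigma,v_1)-(\mathcal R,\sigma).
\]
We apply the second inequality of \eqref{est:coupling} to the first term. To the second term we apply the first inequality, with $\varphi=G^2\Psi\sigma$. Since $0\leq\Psi\leq1/384$,
\[
\norm[2]{\nabla_h\varphi}\leq\frac{250^2}{384}A+C\kappa\norm[2]{\sigma}\leq163A+C\kappa\norm[2]{\sigma}.
\]
The last two terms are bounded using \eqref{est:sizes} and the zero vertical mean of $\mathcal R$. Therefore
\begin{equation}\label{est:s}
\frac12\frac{d}{dt}\norm[2]{\sigma}^2+\kappa A^2
\leq\frac{413}{22}\kappa AW+C\kappa^2\norm[2]{\sigma}W+C\kappa^{5/2}A .
\end{equation}

\paragraph{Summary of estimates.} Integrate \eqref{est:s} in time and add $420\kappa$ times \eqref{est:v}. The leading terms combine to
\[
\kappa\Bigl(A^2+420W^2-\frac{833}{22}AW\Bigr).
\]
This form is positive definite, because $(833/22)^2<38^2<4\cdot420$. For small $\kappa$ it absorbs the term $C\kappa^2W^2$. Let $\mathcal F=\norm[2]{\sigma}^2+420\kappa\gamma\norm[2]{v}^2$. Young's inequality gives
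\[
\mathcal F(t)\leq\mathcal F(0)+C\int_0^t(\kappa^3\mathcal F+\kappa^4)\,ds .
\]
By Gr\"onwall's inequality, $\mathcal F(t)\lesssim\mathcal F(0)+\kappa$ for $t\leq\tau_0\kappa^{-3}$. Since $\rho-c=\sigma+r$ and $v(0)=u_0-U(0)$, the first bound in \eqref{est:sizes} now yields \eqref{est:be}. Theorem \ref{thm:be} is proved.

\end{document}
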